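\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\heartsuit}
\newcommand{\dM}{\bar{\heartsuit}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\edge}{\to_{\M}}
\renewcommand{\theta}{\vartheta}

\title{Conjunctive Coalgebraic Fixpoint Logics\\ via Graph Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Gor\'in and Schr\"oder gave a condition on tableau rules under which
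  every conjunctive modal formula with greatest fixpoints has a least
  model with respect to simulation. When the rules have bounded width,
  this model is small and subsumption is tractable; fragments of game
  logic and of the alternating-time $\mu$-calculus are the main
  examples. We give a short proof of these results in their full
  coalgebraic generality. The model is obtained by applying one-step
  completeness with just one additional constraint per modal operator.
  The same constraints show that the model is simulated by an ordinary
  edge-labelled graph that can be read off from the rules. Subsumption
  thus becomes a simulation test between two finite graphs, as in the
  description logic \EL.
\end{abstract}

\section{Introduction}

Reasoning in modal fixpoint logics is expensive in the presence of all
Boolean connectives; the $\mu$-calculus, for instance, is
EXPTIME-complete~\cite{EJ99}. Giving up negation and disjunction
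sometimes helps. In the description logic \EL, which keeps conjunction
and diamonds, subsumption is decidable in polynomial time, even with
greatest fixpoints~\cite{Baader03,LPW10}. The reason is that an \EL{}
formula is essentially a graph, and subsumption is simulation of
graphs. With boxes in place of diamonds, on the other hand, acyclic
definitions already make the problem coNP-hard~\cite{Nebel90}.

Gor\'in and Schr\"oder~\cite{GS14} carried the positive side of this
picture over to coalgebraic logic. Their result concerns \emph{weakly
simulation-initial (wsi) models}, that is, models of a formula that are
simulated by all its other models, and it has three parts.
\begin{itemize}
\item If one-step formulas have wsi models, then so do all conjunctive
  formulas with greatest fixpoints. These models have polynomial size
  if the one-step models are $k$-bounded (Theorem~\ref{thm:global}
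  below).
\item If the tableau rules \emph{preserve convexity}, then one-step wsi
  models exist, and their states can be read off from the rules
  (Theorem~\ref{thm:rules}).
\item Consequently, subsumption is tractable in conjunctive fragments
  of game logic and of the alternating-time $\mu$-calculus
  (Theorem~\ref{thm:tract}, Corollary~\ref{cor:main}).
\end{itemize}
The original proof starts from a one-step formula and negates every
literal $\M\rho$, with $\rho$ a positive propositional formula, that it
does not entail. The resulting set is shown to be satisfiable using
convexity of propositional conjunctions. This yields a
\emph{materialization}, which is then shown to be wsi. The passage to
the full logic is made by an induction with collages in the
fixpoint-free case, and through a shallow normal form in the presence of
fixpoints. Finally, the algorithm works with \emph{abstract} wsi models
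and calls a decision procedure for one-step consequence. We are not
aware of a later simplification.

Our proof rests on one observation: a single negative literal per
operator $\M$ is enough. Let $E_\M$ be the set of successors that the
rules associate with $\M$, and impose the literal $\dM E_\M$.
Preservation of convexity says directly that this is consistent with the
given formula. In the resulting model, $\M U$ can hold only if $U$ meets
$E_\M$, so every operator is bounded by a relational diamond. For a
sentence $\phi$ and any model $\cD$ of $\phi$ we obtain a chain of
simulations
\[
  G_\phi\;\preceq\;\cC_\phi\;\preceq\;G^{\Rules}_\phi\;\preceq\;\cD,
\]
where $G_\phi$ is the syntax graph of $\phi$, $\cC_\phi$ is a coalgebra,
and $G^\Rules_\phi$ is a graph computed from the rules. The chain shows
at once that $\cC_\phi$ is wsi and that subsumption can be decided on
$G^\Rules_\phi$. No materializations, collages, normal forms or abstract
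models are needed on the way, and the only outside result used is the
Knaster--Tarski theorem.

Several ingredients are borrowed. The convexity criterion, the choice of
states, and the idea of applying one-step completeness to a formula
together with negative constraints are from~\cite{GS14}. Our proof of
Theorem~\ref{thm:global} is a streamlined form of the fixpoint argument
given there. Viewing formulas as graphs is due, for \EL, to
Baader~\cite{Baader03} and to Lutz, Piro and Wolter~\cite{LPW10}. Using
one-step completeness to put a coalgebra on a tableau is
standard~\cite{SP09a,CKP11}. What we add is the choice of the literals
$\dM E_\M$ and the ensuing reduction to graphs.

Routine verifications can be found in the appendix.

\section{Preliminaries}\label{sec:prelim}

We begin with the running examples, taken from~\cite{GS14}, and then fix
the general setting. In the examples, every tableau rule has the form
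$\M_1a_1,\dots,\M_na_n\,/\,a_1,\dots,a_n$ with distinct variables $a_i$
and $n\ge0$. It is therefore enough to say which operators may occur
together in a premise.

\paragraph{Basic modal logic.} Over Kripke frames, a premise has exactly
one $\Diamond$ and any number of $\Box$. Over serial frames (the logic
$\mathit{KD}$), it has at most one $\Diamond$ and any number of $\Box$.

\paragraph{Monotone neighbourhood logic.} In the serial monotone logic
$M_s$, each state has a non-empty, upwards closed family of non-empty
neighbourhoods. The formula $\Box\phi$ says that the extension of $\phi$
is a neighbourhood, and $\Diamond$ is the dual of $\Box$. A premise has
at most one $\Box$ and at most one $\Diamond$. Game
logic~\cite{Parikh83} has one copy of these operators for each atomic
game.

\paragraph{Coalition logic.} Fix a finite set $N\neq\emptyset$ of agents.
At each state, every agent has a finite non-empty set of actions, and a
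choice of actions by all agents determines the next state. The formula
$[C]\phi$ says that $C\subseteq N$ can enforce $\phi$, and $\langle
C\rangle$ is the dual of $[C]$~\cite{Pauly02}. A premise consists of
boxes $[C_i]$ with pairwise disjoint $C_i$, any number of $\langle
N\rangle$, and at most one $\langle D\rangle$ with $D\neq N$, where $D$
must contain all $C_i$. Adding fixpoints gives the alternating-time
$\mu$-calculus~\cite{AHK02}.

\paragraph{Coalgebraic logic.} Fix a set functor $T$ and a set $\Lambda$
of unary modal operators. Each $\M\in\Lambda$ is interpreted by a
monotone predicate lifting. This is a relation $t\models\M U$ between
$t\in TX$ and $U\subseteq X$, monotone in $U$ and \emph{natural}: for
$f:X\to Y$ and $W\subseteq Y$,
\[
  Tf(t)\models\M W\iff t\models\M f^{-1}[W].
\]
Proposition symbols are operators that ignore their argument. The dual
operator is given by $t\models\dM U$ iff $t\not\models\M(X\setminus U)$,
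and $\bar\Lambda=\{\dM:\M\in\Lambda\}$. A \emph{coalgebra} is a pair
$(X,\xi)$ with $\xi:X\to TX$.

\emph{Positive} formulas are built from variables, $\top$, $\bot$,
$\land$, $\lor$, the operators in $\Lambda$, and simultaneous fixpoints
$\eta(x_0,\dots,x_n).(\phi_0,\dots,\phi_n)$ with $\eta\in\{\mu,\nu\}$. A
formula is \emph{conjunctive} if it avoids $\bot$, $\lor$ and $\mu$, and
a \emph{sentence} if it has no free variables. We assume that no
variable is bound twice; guardedness is not required. We count all bound
variables among the subformulas of $\phi$, and write $|\phi|$ for the
number of subformulas.

We interpret formulas over \emph{frames}. A frame is a set $X$ with a
monotone map $\M:\Pow X\to\Pow X$ for each $\M\in\Lambda$. The extension
$\Sem\phi_v\subseteq X$ under a valuation $v$ is defined as usual. In
particular $\Sem{\M\phi}_v=\M\Sem\phi_v$, and a fixpoint formula denotes
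component $0$ of the least or greatest fixpoint of $\vec
A\mapsto(\Sem{\phi_i}_{v[\vec x\mapsto\vec A]})_{i\le n}$. Two kinds of
frames matter most:
\begin{itemize}
\item a coalgebra $(X,\xi)$, with $\M U=\{x:\xi(x)\models\M U\}$;
\item a \emph{graph}, i.e.\ a set with a relation $\edge$ for each
  $\M\in\Lambda$, with $\M U=\{x:x\edge x'\text{ for some }x'\in U\}$.
\end{itemize}
So in a graph every operator, boxes included, is read as a diamond. For
sentences, \emph{subsumption} $\phi\sqsubseteq\psi$ means that
$\Sem\phi\subseteq\Sem\psi$ in all coalgebras.

\paragraph{One-step logic.} A \emph{one-step formula} over a finite set
$V$ of variables is a finite set $\gamma$ of literals $\M a$
($\M\in\Lambda$, $a\in V$), read conjunctively. A \emph{one-step model}
is a triple $(Y,\theta,s)$ with $\theta:V\to\Pow Y$ and $s\in TY$. It
satisfies $\gamma$ if $s\models\M\theta(a)$ for all $\M a\in\gamma$. For
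$B\subseteq V$ and $U\subseteq\Pow V$, put
\[
  \hat\theta(B)=\bigcap_{a\in B}\theta(a)\quad(\text{so }
  \hat\theta(\emptyset)=Y),\qquad
  \hat\theta[U]=\bigcup_{B\in U}\hat\theta(B).
\]
We write $\gamma\Vdash\M U$ if $s\models\M\hat\theta[U]$ in every
one-step model $(Y,\theta,s)$ of $\gamma$. In other words, $\gamma$
entails $\M\bigvee_{B\in U}\bigwedge B$. This relation is monotone
in~$U$.

A \emph{definite rule} $\Gamma/\Delta$ consists of a finite set $\Gamma$
of literals with operators in $\Lambda\cup\bar\Lambda$, in which no
variable occurs twice, and a set $\Delta$ of variables occurring in
$\Gamma$. For a valuation $\theta$ in $\Pow X$, let $\Gamma\theta$ be
the set of expressions $\M\theta(a)$ with $\M a\in\Gamma$. A set
$\Rules$ of definite rules is
\begin{itemize}
\item \emph{sound} if $\hat\theta(\Delta)\neq\emptyset$ whenever
  $\Gamma/\Delta\in\Rules$ and some $t\in TX$ satisfies $\Gamma\theta$;
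\item \emph{complete} if the following holds for every finite $X$ and
  every set $\Phi$ of expressions $\M U$ ($\M\in\Lambda\cup\bar\Lambda$,
  $U\subseteq X$): if $\hat\theta(\Delta)\neq\emptyset$ whenever
  $\Gamma/\Delta\in\Rules$ and $\Gamma\theta\subseteq\Phi$, then some
  $t\in TX$ satisfies $\Phi$.
\end{itemize}
For finite $\Lambda$ this is ordinary one-step completeness. In general
it is strong one-step completeness over finite sets~\cite{SP09b}, the
hypothesis used in~\cite{GS14}. The rule sets of the examples are sound
and complete (\cite{SP09a,CKP11}; see the appendix).

\section{Coalgebraic Simulations}

We state the notion of simulation from~\cite{GS13} for arbitrary frames,
so that it can relate graphs to coalgebras. We write $S[U]$ for the
image of a set $U$ under a relation $S$, and $S[x]$ for $S[\{x\}]$.

\begin{definition}
  A relation $S\subseteq X\times Y$ between frames is a
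  \emph{simulation} if $S[\M U]\subseteq\M S[U]$ for all $\M\in\Lambda$
  and $U\subseteq X$. We write $(X,x)\preceq(Y,y)$ if $xSy$ for some
  simulation~$S$.
\end{definition}

\noindent Identities and composites of simulations are clearly
simulations, so $\preceq$ is a preorder. Between coalgebras, simulations
are the $\Lambda$-simulations of~\cite{GS13,GS14}. If $X$ is a graph,
then by monotonicity $S$ is a simulation iff
\begin{equation}\label{eq:graphsim}
  x\edge x'\quad\text{implies}\quad S[x]\subseteq\M S[x'].
\end{equation}
Between two graphs this is the usual notion. The next lemma is the
standard induction, recalled in the appendix.

\begin{lemma}\label{lem:pres}
  If $(X,x)\preceq(Y,y)$, then every positive sentence true at $x$ is
  true at $y$.
\end{lemma}

\noindent Now let $\phi$ be a conjunctive sentence and $Q$ its set of
subformulas. Let $\leadsto$ be the least preorder on $Q$ such that
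\[
  \chi_0\land\chi_1\leadsto\chi_i,\qquad
  \nu(x_0,\dots,x_n).(\phi_0,\dots,\phi_n)\leadsto x_0,\qquad
  x_i\leadsto\phi_i .
\]
The \emph{syntax graph} $G_\phi$ has node set $Q$, and $q\edge q'$ iff
$q\leadsto\M q'$. It is computable in polynomial time.

\begin{lemma}\label{lem:graph}
  A point $y$ of a frame $Y$ satisfies $\phi$ iff
  $(G_\phi,\phi)\preceq(Y,y)$.
\end{lemma}
\begin{proof}
  `Only if': Let $v$ assign to each bound variable its component of the
  greatest fixpoint at its binder, treating outer binders first. Then
  $q\leadsto q'$ implies $\Sem q_v\subseteq\Sem{q'}_v$. Hence
  $S[q]=\Sem q_v$ defines a relation satisfying~\eqref{eq:graphsim}, and
  $\phi Sy$.

  `If': Let $S$ be a simulation with $\phi Sy$, and put
  $L(q)=\bigcup_{p\leadsto q}S[p]$. Then $L$ is increasing along
  $\leadsto$, and $L(\M q)\subseteq\M L(q)$ by~\eqref{eq:graphsim}. Let
  $v$ be the restriction of $L$ to variables. We show
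  $L(q)\subseteq\Sem q_v$ by induction on $q$. The cases of variables,
  $\top$, $\land$ and $\M$ are immediate. For $q=\nu\vec x.\vec\phi$ we
  have $L(x_i)\subseteq L(\phi_i)\subseteq\Sem{\phi_i}_v$. So
  $(L(x_i))_i$ is a postfixpoint, and $L(q)\subseteq
  L(x_0)\subseteq\Sem q_v$. In particular $y\in L(\phi)\subseteq\Sem\phi$.
\end{proof}

\section{Weakly Simulation-Initial Models}

We first reduce the existence of wsi models to the one-step level, and
then obtain the one-step models from the rules. The definitions are
those of~\cite{GS14}.

\begin{definition}
  A pointed coalgebra $(\cC,x)$ is a \emph{wsi model} of a sentence
  $\phi$ if, for all pointed coalgebras $(\cD,y)$, we have
  $y\models\phi$ iff $(\cC,x)\preceq(\cD,y)$.

  The \emph{label} of a state $x$ in a one-step model $(X,\tau,t)$ is
  $\ell(x)=\{a:x\in\tau(a)\}$. The model is \emph{wsi} for $\gamma$ if
  it satisfies $\gamma$ and
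  \[
    t\models\M U\quad\text{implies}\quad\gamma\Vdash\M\,\ell[U]
    \qquad(\M\in\Lambda,\ U\subseteq X).
  \]
  It is \emph{$k$-bounded} if all labels have at most $k$ elements.
\end{definition}

\noindent Throughout, $1\le k\le\infty$; the case $k=\infty$ imposes no
bound. Fix a conjunctive sentence $\phi$ with syntax graph $G_\phi$ on
$Q$. Let $X_k$ be the set of subsets of $Q$ with at most $k$ elements,
and put $r=\{\phi\}\in X_k$. With $A\in X_k$ we associate the one-step
formula
\[
  \gamma_A=\{\M q' : q\edge q'\text{ for some }q\in A\}
\]
over the set $Q$ of variables. A frame $H$ on $X_k$ is \emph{sound} if
$A\in\M U$ in $H$ implies $\gamma_A\Vdash\M U$.

\begin{lemma}\label{lem:lift}
  If $H$ is sound and $y\models\phi$ in a coalgebra $\cD=(Y,\zeta)$,
  then $(H,r)\preceq(\cD,y)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:graph}, there is a simulation $S$ from $G_\phi$ to
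  $\cD$ with $\phi Sy$. Put $\theta(q)=S[q]$, and relate $A\in X_k$ to
  all $z\in\hat\theta(A)$. This relates $r$ to $y$. If
  $z\in\hat\theta(A)$, then $(Y,\theta,\zeta(z))$ satisfies $\gamma_A$
  by~\eqref{eq:graphsim}. So $A\in\M U$ implies
  $\zeta(z)\models\M\hat\theta[U]$, which is the simulation condition.
\end{proof}

\begin{theorem}\label{thm:global}
  If every one-step formula has a $k$-bounded wsi model, then every
  conjunctive sentence $\phi$ has a wsi model $(\cC_\phi,r)$ carried by
  $X_k$. It has at most $2^{|\phi|}$ states, and at most $(|\phi|+1)^k$
  states if $k$ is finite.
\end{theorem}
\begin{proof}
  For each $A\in X_k$ choose a $k$-bounded wsi model $(X,\tau,t)$ of
  $\gamma_A$, with labelling $\ell:X\to X_k$, and put
  $\xi(A)=T\ell(t)$. Let $\cC_\phi=(X_k,\xi)$. By naturality,
  \[
    \xi(A)\models\M U\iff t\models\M\,\ell^{-1}[U].
  \]
  Since $\ell[\ell^{-1}[U]]\subseteq U$, the frame $\cC_\phi$ is sound.
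  By Lemma~\ref{lem:lift}, $y\models\phi$ thus implies
  $(\cC_\phi,r)\preceq(\cD,y)$.

  If $q\in A$ and $q\edge q'$, then $t\models\M\tau(q')$, that is,
  $\xi(A)\models\M\{B:q'\in B\}$. So membership is a simulation from
  $G_\phi$ to $\cC_\phi$, and $(G_\phi,\phi)\preceq(\cC_\phi,r)$. Hence
  $(\cC_\phi,r)\preceq(\cD,y)$ implies $y\models\phi$, by transitivity
  and Lemma~\ref{lem:graph}.
\end{proof}

\noindent We turn to the criterion on rules.

\begin{definition}
  A \emph{splitting} of a definite rule writes it as
  $\Gamma_1,\Gamma_2/\Delta_1,\Delta_2$, where $\Gamma_1$ and $\Gamma_2$
  are disjoint and have operators in $\Lambda$ and $\bar\Lambda$
  respectively, and the variables in $\Delta_i$ occur in $\Gamma_i$. A
  set $\Rules$ of definite rules \emph{preserves $\Lambda$-convexity}
  if, for every splitting of a rule in $\Rules$ and every $\dM
  b\in\Gamma_2$, the rule
  \begin{equation}\label{eq:rule}
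    \Gamma_1,\dM b\,/\,\Delta_1,b
  \end{equation}
  is in $\Rules$. The \emph{width} of $\Rules$ is the supremum of
  $|\Delta_1|$ over all such splittings.

  Let $\gamma$ be a one-step formula. Given a splitting of a rule in
  $\Rules$ and a renaming $\sigma$ (not necessarily injective) with
  $\Gamma_1\sigma\subseteq\gamma$, we call $\sigma[\Delta_1]$ a
  \emph{conclusion} of $\gamma$. If the splitting has the
  form~\eqref{eq:rule}, we call it a \emph{$\M$-conclusion}.
\end{definition}

\begin{theorem}\label{thm:rules}
  Let $\Rules$ be a sound and complete set of definite rules that
  preserves $\Lambda$-convexity. Let $\gamma$ be a one-step formula over
  $V$, let $X\subseteq\Pow V$ contain all conclusions of $\gamma$, and
  put $\tau(a)=\{B\in X:a\in B\}$. Then:
  \begin{enumerate}
  \item[(i)] $\gamma\Vdash\M\{B\}$ for every $\M$-conclusion $B$ of
    $\gamma$;
  \item[(ii)] there is $t\in TX$ such that $(X,\tau,t)$ satisfies
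    $\gamma$, and $t\models\M U$ holds, for $\M\in\Lambda$, only if $U$
    contains a $\M$-conclusion of $\gamma$.
  \end{enumerate}
  Hence $(X,\tau,t)$ is wsi for $\gamma$, and every conjunctive sentence
  has a wsi model, of polynomial size if $\Rules$ has finite width.
\end{theorem}
\begin{proof}
  \emph{(i):} Let $B=\sigma[\Delta_1]$ come from a rule~\eqref{eq:rule},
  and let $(Y,\theta,s)$ satisfy $\gamma$. Interpret the variables of
  $\Gamma_1$ by $\theta\circ\sigma$, and $b$ by
  $Y\setminus\hat\theta(B)$. Then $s$ satisfies $\Gamma_1$, while
  $\Delta_1,b$ has empty extension. By soundness $s$ does not satisfy
  $\dM b$, which means $s\models\M\hat\theta(B)$.

  \emph{(ii):} Let $E_\M\subseteq X$ be the set of $\M$-conclusions of
  $\gamma$. We apply completeness to
  \[
    \Phi=\{\M\tau(a):\M a\in\gamma\}\;\cup\;\{\dM E_\M:\M\in\Lambda\}.
  \]
  Let $\Gamma/\Delta\in\Rules$ and $\Gamma\theta\subseteq\Phi$. Split
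  the rule by letting $\Gamma_1$ consist of the literals that $\theta$
  sends to the first part of $\Phi$. On the variables of $\Gamma_1$ we
  then have $\theta=\tau\circ\sigma$ for a renaming $\sigma$ with
  $\Gamma_1\sigma\subseteq\gamma$. The conclusion
  $B=\sigma[\Delta_1]\in X$ lies in $\theta(c)$ for each $c\in\Delta_1$,
  by definition of $\tau$. For each $\dM b\in\Gamma_2$, it lies in
  $\theta(b)=E_\M$, because the rule~\eqref{eq:rule} is in $\Rules$. So
  $B\in\hat\theta(\Delta)$, and completeness yields $t\in TX$ satisfying
  $\Phi$. Now $t\not\models\M(X\setminus E_\M)$, so by monotonicity
  $t\models\M U$ implies that $U$ meets $E_\M$.

  Each state is its own label, so (i) and (ii) show that $(X,\tau,t)$ is
  wsi. If $\Rules$ has width at most $k$, we can take $X$ to consist of
  sets of size at most $k$, and Theorem~\ref{thm:global} applies.
\end{proof}

\begin{remark}
  Taking for $X$ exactly the set of conclusions gives the carrier
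  described in~\cite{GS14}, with equally labelled states identified. The
  result is stated there in terms of materializations: for positive
  propositional $\rho$, $t\models\M\Sem\rho_\tau$ iff $\gamma$ entails
  $\M\rho$. This follows directly. `If' holds because $(X,\tau,t)$
  satisfies $\gamma$, and `only if' because
  $\hat\theta[\Sem\rho_\tau]\subseteq\Sem\rho_\theta$ for positive
  $\rho$ and every valuation $\theta$.

  A parenthesis in~\cite{GS14} adds that one may keep only maximal rule
  matches. We do not use this, and it fails if maximality refers to
  inclusion. For $\Box a\land\Diamond b$ in $M_s$ it would remove the
  state $\emptyset$ (which the worked example in~\cite{GS14} retains).
  Then $a\lor b$ would hold at all states, forcing $\Box b$ or $\Diamond
  a$, and neither is entailed.
\end{remark}

\begin{example}\label{ex:width}
  \begin{enumerate}
  \item Over Kripke frames, the rules preserve $\{\Diamond\}$-convexity,
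    with width $1$: here $\Gamma_1$ is the diamond, and we may delete
    all boxes but one. They preserve $\{\Box\}$-convexity, with infinite
    width, as $\Gamma_2$ is then a singleton.
  \item The rule sets of $\mathit{KD}$, $M_s$ and coalition logic are
    closed under deleting a literal together with its variable, so they
    preserve convexity. For $M_s$ the width is $2$. For coalition logic
    with $[\emptyset]$ and $\langle N\rangle$ omitted from $\Lambda$, it
    is at most $|N|$: the set $\Gamma_1$ has at most $|N|$ boxes, and at
    most $|N|-1$ if it also has a diamond.
  \item Several logics are combined by taking the product of their
    functors and the union of their rule sets. Soundness, completeness,
    preservation of convexity and bounds on the width are all checked
    componentwise.
  \end{enumerate}
\end{example}

\section{Tractability}

To decide subsumption we do not have to construct $\cC_\phi$. Any sound
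frame above it gives the same answers.

\begin{lemma}\label{lem:sandwich}
  In the setting of Theorem~\ref{thm:global}, let $H$ be a sound frame
  on $X_k$ with $(\cC_\phi,r)\preceq(H,r)$. For every positive sentence
  $\psi$, we have $\phi\sqsubseteq\psi$ iff $r\models\psi$ in $H$.
\end{lemma}
\begin{proof}
  If $\phi\sqsubseteq\psi$, then $r\models\psi$ in $\cC_\phi$, hence in
  $H$ by Lemma~\ref{lem:pres}. The converse follows from
  Lemmas~\ref{lem:lift} and~\ref{lem:pres}.
\end{proof}

\noindent In particular we may take $H=\cC_\phi$. A more convenient
choice is the \emph{rule graph} $G^\Rules_\phi$ on $X_k$, in which
$A\edge B$ iff $B$ is a $\M$-conclusion of $\gamma_A$.

\begin{theorem}\label{thm:tract}
  Let $\Rules$ be as in Theorem~\ref{thm:rules}, of width at most $k$.
  For a conjunctive sentence $\phi$ and a positive sentence $\psi$,
  \[
    \phi\sqsubseteq\psi\iff r\models\psi\text{ in the graph }G^\Rules_\phi .
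  \]
  For conjunctive $\psi$, this is equivalent to
  $(G_\psi,\psi)\preceq(G^\Rules_\phi,r)$. If $\Lambda$ and $k$ are
  finite, then $\phi\sqsubseteq\psi$ is decidable in polynomial time for
  $\psi$ conjunctive or fixpoint-free.
\end{theorem}
\begin{proof}
  Build $\cC_\phi$ from the one-step models of Theorem~\ref{thm:rules}
  with carrier $X_k$. Part~(i) of that theorem implies that
  $G^\Rules_\phi$ is sound. Part~(ii) says that the identity is a
  simulation from $\cC_\phi$ to $G^\Rules_\phi$. The equivalences now
  follow from Lemmas~\ref{lem:sandwich} and~\ref{lem:graph}.

  Let $\Lambda$ and $k$ be finite. Whether $B\in X_k$ is a
  $\M$-conclusion of $\gamma_A$ depends only on $\M$, on the operators
  occurring in $\gamma_A$, and on the operators applied in $\gamma_A$ to
  each of the at most $k$ elements of $B$. This is a look-up in a fixed
  finite table, so $G^\Rules_\phi$ is computable in polynomial time. A
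  fixpoint-free $\psi$ is evaluated bottom-up. For conjunctive $\psi$,
  we compute the greatest simulation $S$ from $G_\psi$ by starting with
  the full relation and deleting pairs $(q,A)$ such that $q\edge q'$ and
  $A\notin\M S[q']$ for some $\M$ and $q'$.
\end{proof}

\begin{remark}
  The rule-free criterion of~\cite{GS14} follows in the same way.
  Suppose that one-step formulas have $k$-bounded wsi models, with $k$
  finite, and that $\gamma\Vdash\M U$ is decidable in polynomial time.
  Define a frame on $X_k$ by $\M U=\{A:\gamma_A\Vdash\M U\}$. It is
  sound, and the identity is a simulation from $\cC_\phi$ to it. So
  Lemma~\ref{lem:sandwich} and the last two algorithms above apply.

  In either version, the bound $k$ is needed only for the formulas
  $\gamma_A$. This covers fragments such as $\mathit{KD}$-sentences with
  at most $k-1$ boxes.
\end{remark}

\noindent The applications allow arbitrarily many relations, atomic games
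and (unnegated) proposition symbols. This causes no difficulty. A symbol
$p$ can be replaced by $\Diamond_p\top$ for a fresh Kripke diamond
without affecting subsumption, since every set of states is the domain
of some relation. Moreover, an input mentions only finitely many
components of the product in Example~\ref{ex:width}, and all copies of a
logic use the same table. Finally, conjunctive game logic has a
linear-size translation into conjunctive multimodal $M_s$ with greatest
fixpoints (see the appendix). Theorem~\ref{thm:tract} and
Example~\ref{ex:width} therefore give:

\begin{corollary}\label{cor:main}
  Subsumption is decidable in polynomial time in \EL{} with greatest
  fixpoints, in conjunctive game logic over serial models, and, for each
  fixed $N$, in the conjunctive alternating-time $\mu$-calculus without
  $[\emptyset]$ and $\langle N\rangle$.
\end{corollary}

\begin{example}
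  In $M_s$, the $\M$-conclusions of $\gamma_A$ are $\emptyset$ and the
  singletons $\{q'\}$ with $\M q'\in\gamma_A$. The part of
  $G^\Rules_\phi$ reachable from $r$ is thus obtained from the reachable
  part of $G_\phi$ by adding one node, to which all nodes have both a
  $\Box$-edge and a $\Diamond$-edge. Apart from this node, the algorithm
  for conjunctive game logic is the one for \EL.
\end{example}

\section{Conclusions}

We have reproved the existence of wsi models for conjunctive coalgebraic
fixpoint logics, the polynomial bound on their size, and the resulting
tractability theorems of~\cite{GS14}. The argument has two steps:
\begin{itemize}
\item the literals $\dM E_\M$ turn preservation of convexity into the
  hypothesis of one-step completeness, and bound each operator by a
  diamond;
\item once sentences are viewed as graphs, everything else follows by
  composing simulations.
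\end{itemize}
We have not revisited the side results of~\cite{GS14} on strong
convexity, linear one-step models and bounded modal depth.

Least models for positive modal programs over serial relational frames
were constructed earlier by Nguyen~\cite{Nguyen00}. The small rules of
monotone logic also underlie the NP upper bound of Hausmann and
Schr\"oder~\cite{HS20} for satisfiability in the alternation-free
monotone $\mu$-calculus. It remains to be seen whether rule graphs help
to transfer other algorithms for \EL, such as those for general
TBoxes~\cite{BBL05}, to the coalgebraic setting.

\appendix
\section{Appendix: Standard Proof Details}

Nothing in this appendix is new; it is included to keep the paper
self-contained.

\subsection*{Proof of Lemma~\ref{lem:pres}}

Let $S$ be a simulation. We show by induction on $\psi$ that
$S[\Sem\psi_v]\subseteq\Sem\psi_w$ whenever $S[v(x)]\subseteq w(x)$ for
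all variables $x$. The propositional and modal cases are immediate. For
a fixpoint, let $f$ and $g$ be the defining maps on tuples of subsets of
$X$ and $Y$. By induction, $S[\vec A]\subseteq\vec B$ implies $S[f(\vec
A)]\subseteq g(\vec B)$, componentwise. Thus $S[\nu f]$ is a
postfixpoint of $g$, and $S[\nu f]\subseteq\nu g$. Dually, the largest
$\vec A$ with $S[\vec A]\subseteq\mu g$ is a prefixpoint of $f$, and so
$S[\mu f]\subseteq\mu g$.\qed

\subsection*{Soundness and Completeness in the Examples}

Soundness is immediate for Kripke and neighbourhood frames. For
coalition logic, let the coalitions $C_i$ play their strategies. If the
premise contains $\langle D\rangle b$ with $D\neq N$, extend these to a
move of $D$ and let the other agents answer so as to achieve $b$;
otherwise extend them arbitrarily. The outcome satisfies all variables
of the rule.

For completeness, let $\Phi$ over a finite set $X$ satisfy the
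hypothesis in the definition. Over Kripke frames, serial or not, let $t$
be the intersection of all $U$ with $\Box U\in\Phi$. For $M_s$, let $t$
be the upward closure of $\{X\}\cup\{U:\Box U\in\Phi\}$. In both cases
the rules say precisely that $t$ satisfies the diamonds in $\Phi$ and is
serial where required. (The rule with empty premise gives
$X\neq\emptyset$ in the serial cases.)

For coalition logic we use the familiar voting construction
(cf.~\cite{Pauly02,GvD06,SP09a}). List the boxes in $\Phi$ as $[C_i]U_i$
($i\in I$), and the diamonds with coalition other than $N$ as $\langle
D_j\rangle W_j$ ($0\le j<m$). Each agent either passes or votes for some
$i\in I$, and, if $m>0$, also picks a residue modulo $m$. Box $i$ is
\emph{active} if all agents in $C_i$ vote for $i$. Diamond $j$ is
\emph{active} if the residues sum to $j$ and $D_j$ contains the
coalitions of all active boxes. The active literals, together with all
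literals $\langle N\rangle Z$ in $\Phi$, instantiate the premise of a
rule. We can therefore choose the outcome in the intersection of their
arguments. Then all outcomes lie in each such $Z$, and $C_i$ enforces
$U_i$ by voting for $i$. Against any move of $D_j$, the other agents, of
whom there is at least one, activate diamond $j$ by passing and
adjusting the sum.\qed

\subsection*{Translation of Conjunctive Game Logic}

Once dualization is pushed to atomic games, conjunctive games are built
from $g$, $g^d$ and tests by composition, $\cap$ and the dual iteration
${}^\times$. For a translated formula $\chi$, the translation
$[\![\alpha]\!]\chi$ of $\langle\alpha\rangle\chi$ is given by
\begin{gather*}
  [\![g]\!]\chi=\Box_g\chi,\qquad
  [\![g^d]\!]\chi=\Diamond_g\chi,\qquad
  [\![\rho?]\!]\chi=\rho\land\chi,\qquad
  [\![\alpha;\beta]\!]\chi=[\![\alpha]\!][\![\beta]\!]\chi,\\
  [\![\alpha\cap\beta]\!]\chi=
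    \nu(z,x).([\![\alpha]\!]x\land[\![\beta]\!]x,\ \chi),\qquad
  [\![\alpha^\times]\!]\chi=\nu x.(\chi\land[\![\alpha]\!]x),
\end{gather*}
where $z,x$ are fresh and $\rho$ is translated recursively. As suggested
in~\cite{GS14}, the fixpoint in the clause for $\cap$ merely serves to
name $\chi$. Each clause uses $\chi$ once, so the translation has linear
size.

\end{document}
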